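\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Evasive colorings and Namba forcings]{Evasive colorings, weak squares and the non-semiproperness of Namba forcings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Pk}{\mathcal{P}_{\kappa}}
\newcommand{\Ht}{\mathcal{H}_{\theta}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Suc}{\mathrm{Suc}}
\newcommand{\Lim}{\mathrm{Lim}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clam}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\begin{document}

\begin{abstract}
Let $\aleph_2\leq\kappa\leq\lambda=\lambda^{<\kappa}$ be regular. Tsukuura proved that if the Namba forcing $\Nm(\kappa,\lambda,F)$ is semiproper for every $\kappa$-complete fine filter $F$ over $\Pk\lambda$, then $\square(\mu,{<}\aleph_1)$ fails for every regular $\mu\in[\lambda,2^\lambda]$. We give a short, self-contained proof. A square sequence defines an $\omega_1$-valued coloring by a one-line recursion, and a filter copies this coloring to $\Pk\lambda$. No thin lists, games or semistationary sets are needed.

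The same proof gives stationary reflection without assuming that $\kappa$ is inaccessible, which answers a question of Tsukuura.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An uncountable regular cardinal $\kappa$ is strongly compact when every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. Hayut found that the filters over a single cardinal $\lambda$ already have an effect up to $2^\lambda$.

\begin{thm}[Hayut~\cite{Hayut}]\label{thm:hayut}
Let $\kappa\leq\lambda=\lambda^{<\kappa}$, with $\kappa$ regular and uncountable. If every $\kappa$-complete filter over $\lambda$ extends to a $\kappa$-complete ultrafilter, then $\square(\mu,{<}\kappa)$ fails for all regular $\mu\in[\kappa,2^\lambda]$.
\end{thm}

Small cardinals can retain some of this compactness in the form of semiproperness. The principle $(\dagger)$ of Foreman--Magidor--Shelah~\cite{FMS} says that all posets preserving stationary subsets of $\omega_1$ are semiproper. By Shelah~\cite{Shelah}, it is equivalent to semistationary reflection. Building on Veli\v{c}kovi\'{c}~\cite{Vel}, Sakai--Veli\v{c}kovi\'{c}~\cite{SV} showed that it refutes $\square(\mu)$ for all regular $\mu\geq\aleph_2$, and Torres-P\'erez--Wu~\cite{TW} extended this to $\square(\mu,{<}\aleph_1)$. Tsukuura introduced the forcings $\Nm(\kappa,\lambda,F)$ in~\cite{Ts1} to study fragments of $(\dagger)$, and then obtained the following counterpart of Theorem~\ref{thm:hayut}.

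\begin{thm}[Tsukuura~{\cite[Theorem 1.2]{Ts2}}]\label{thm:main}
Let $\aleph_2\leq\kappa\leq\lambda=\lambda^{<\kappa}$ be regular. If $\Nm(\kappa,\lambda,F)$ is semiproper for every $\kappa$-complete fine filter $F$ over $\Pk\lambda$, then $\square(\mu,{<}\aleph_1)$ fails for all regular $\mu\in[\kappa,2^\lambda]$.
\end{thm}

The interval in~\cite{Ts2} is $[\lambda,2^\lambda]$; the wider one costs nothing. The failure of $\square(2^\lambda,{<}\aleph_1)$ follows even when $2^\lambda$ is singular (Remark~\ref{rema:singular}).

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}. The only earlier proof known to us is that of~\cite{Ts2}. It codes the walk function $\rho_2$ into a thin list, and the list into a filter. It then recovers points of a club from this code inside a Skolem hull, and turns them into new countable ordinals. This calls for special countable models, which come from a two-cardinal version of Veli\v{c}kovi\'{c}'s game and a lemma of Torres-P\'erez--Wu. The conclusion is drawn through the preservation of semistationary sets.

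We let the filter code the countable ordinals themselves. Call a coloring $c:\mu\times\mu\to\omega_1$ \emph{evasive} if there are stationarily many $M\in[\Ht]^\omega$ such that
\begin{equation}\label{eq:evasive}
\forall\beta\in[\sup(M\cap\mu),\mu)\ \ \exists\alpha\in M\cap\mu\ \ \bigl(c(\alpha,\beta)\notin M\bigr).
\end{equation}
The proof has two independent halves: an evasive coloring gives a Namba forcing that is not semiproper, and a square sequence gives an evasive coloring. In the first half there is nothing to decode. In the second, \eqref{eq:evasive} asks so little of $M$ that we can treat the clubs at $\sup(M\cap\mu)$ one at a time, by Fodor's lemma.

Several ingredients come from earlier work. The use of an independent family to pass from $2^\lambda$ to $\lambda$ is due to Hayut~\cite{Hayut}, and was brought to Namba forcing in~\cite{Ts2}. Reading off the successors of the trunk of a semigeneric condition is a standard step; see~\cite{Shelah,Ts2}. Our coloring is a pared-down form of the function $\rho_\varphi$ of~\cite[Section 4]{Ts2}, and its recursion is that of Todor\v{c}evi\'{c}'s maximal weight function~\cite{Walks}. The idea of making a club enter a gap of $M$ below an ordinal of cofinality $\omega_1$ is from~\cite{Vel,SV}. Lemma~\ref{lem:tree}, which replaces the game, is a version of Shelah's partition theorem for trees~\cite[Theorem 1]{RS}. We prove all of these in the form needed.

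Since thin lists play no role, we can also drop the inaccessibility of $\kappa$ from~\cite[Theorem 6.1]{Ts2}. This answers~\cite[Question 8.1]{Ts2}.

\begin{thm}\label{thm:refl}
Let $\aleph_2\leq\kappa\leq\lambda=\lambda^{<\kappa}\leq\mu\leq2^\lambda$, with $\kappa,\lambda,\mu$ regular. Suppose that $\Nm(\kappa,\lambda,F)$ is semiproper for every $\kappa$-complete fine filter $F$ over $\Pk\lambda$ generated by at most $\mu^{<\kappa}$ sets. Then every stationary subset of $E^\mu_\omega$ reflects at some ordinal below $\mu$ of uncountable cofinality.
\end{thm}

The sections are arranged as follows.
\begin{itemize}
\item \textbf{Section~\ref{sec:pre}:} We fix the definitions.
\item \textbf{Section~\ref{sec:filter}:} We obtain a non-semiproper Namba forcing from an evasive coloring.
\item \textbf{Section~\ref{sec:walks}:} We obtain an evasive coloring from a $C$-sequence.
\item \textbf{Section~\ref{sec:main}:} We deduce Theorems~\ref{thm:main} and~\ref{thm:refl}.
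\item \textbf{Section~\ref{sec:obs}:} We comment on two other readings of the square principle.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

Throughout, $\kappa,\lambda,\mu\geq\aleph_2$ are regular, $\kappa\leq\lambda=\lambda^{<\kappa}$, and $\theta$ is a regular cardinal much larger than all of them. The set of ordinals below $\mu$ of cofinality $\nu$ is $E^\mu_\nu$, and $\Lim(X)$ is the set of limit points of $X$ below $\sup X$. We use the textbook facts on clubs and elementary submodels~\cite{Jech}. In particular, a subset of $[\Ht]^\omega$ is stationary if, for each $f:[\Ht]^{<\omega}\to\Ht$, it has a member closed under $f$.

\subsection{Namba forcings}
Let $F$ be a $\kappa$-complete filter over $\Pk\lambda$ which is \emph{fine}, so that $\{z\mid y\subseteq z\}\in F$ for all $y\in\Pk\lambda$. A condition of $\Nm(\kappa,\lambda,F)$ is a tree $p$ of finite $\subseteq$-increasing sequences from $\Pk\lambda$ with a \emph{trunk} $\tr(p)\in p$. This means that every node is comparable with $\tr(p)$, and that for every node $t$ extending or equal to $\tr(p)$, the set
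\[
\Suc_p(t)=\{z\mid t^\frown\langle z\rangle\in p\}
\]
meets every member of $F$. The order is inclusion, and the full tree is the weakest condition.

The union of the trunks in a generic filter is an $\omega$-sequence. Let $\dot z_n$ name its $n$-th term. If $\tr(q)$ has length $n$ and $z\in\Suc_q(\tr(q))$, then the nodes of $q$ comparable with $\tr(q)^\frown\langle z\rangle$ form an extension of $q$ that forces $\dot z_n=z$.

A poset $P$ is \emph{semiproper} if, for club many countable $M\prec\Ht$, every condition in $P\cap M$ has an extension forcing $M[\dot G]\cap\omega_1=M\cap\omega_1$.

\subsection{Square sequences}
We follow the definitions of~\cite{Ts2}. A \emph{$C$-sequence} on $\mu$ is a sequence $\overline C=\langle C_\beta\mid\beta<\mu\rangle$ in which $C_{\beta+1}=\{\beta\}$ and $C_\beta$ is a club in $\beta$ for limit $\beta$. It is \emph{trivial} if there is a club $K\subseteq\mu$ such that for each $\alpha<\mu$ some $\beta\geq\alpha$ has $K\cap\alpha\subseteq C_\beta$. For limit $\delta<\mu$, put
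\[
\mathcal D_\delta=\{C_\beta\cap\delta\mid\delta\leq\beta<\mu,\ \sup(C_\beta\cap\delta)=\delta\}.
\]
Note that $C_\delta\in\mathcal D_\delta$. The principle $\square(\mu,{<}\aleph_1)$ says that there is a non-trivial $C$-sequence on $\mu$ for which every $\mathcal D_\delta$ is countable.

\begin{lem}\label{lem:nontrivial}
If $\overline C$ is non-trivial and $T\subseteq\mu$ is unbounded, then there is $\gamma<\mu$ such that no $C_\beta$ includes $T\cap\gamma$.
\end{lem}

\begin{proof}
Suppose not. Given $\alpha<\mu$, take $\tau\in T$ above $\alpha$ and $\beta$ with $T\cap(\tau+1)\subseteq C_\beta$. Then $\beta>\alpha$, and $\Lim(T)\cap\alpha\subseteq C_\beta$ because $C_\beta$ is closed. So the club $\Lim(T)$ shows that $\overline C$ is trivial.
\end{proof}

\section{A filter associated with a coloring}\label{sec:filter}

In this section we assume $\kappa\leq\mu\leq2^\lambda$. We start from the classical family of independent functions, placed on $\Pk\lambda$.

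\begin{lem}[Engelking--Kar\l owicz~\cite{EK}]\label{lem:independent}
There are functions $g_\alpha:\Pk\lambda\to\omega_1$, for $\alpha<\mu$, with the following property. Whenever $x\in\Pk\mu$, $v:x\to\omega_1$ and $y\in\Pk\lambda$, there is $z\supseteq y$ in $\Pk\lambda$ such that $g_\alpha(z)=v(\alpha)$ for all $\alpha\in x$.
\end{lem}

\begin{proof}
Fix distinct sets $X_\alpha\subseteq\lambda$ for $\alpha<\mu$. There are $\lambda$ pairs $(a,w)$ in which $a\in\Pk\lambda$ and $w$ is a partial function from $\Pk\lambda$ to $\omega_1$ of size ${<}\kappa$. List them as $\langle(a_i,w_i)\mid i<\lambda\rangle$, each appearing $\lambda$ times. For $z\in\Pk\lambda$ and $i=\sup z$, let $g_\alpha(z)=w_i(X_\alpha\cap a_i)$, or $0$ if this is undefined.

Given $x,v,y$, choose $a\in\Pk\lambda$ such that the sets $X_\alpha\cap a$ for $\alpha\in x$ are distinct, and define $w$ on these sets by $w(X_\alpha\cap a)=v(\alpha)$. Take $i>\sup y$ with $(a_i,w_i)=(a,w)$, and let $z=y\cup\{i\}$.
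\end{proof}

\begin{prop}\label{prop:filter}
If there is an evasive coloring $c:\mu\times\mu\to\omega_1$, then $\Nm(\kappa,\lambda,F)$ is not semiproper for some $\kappa$-complete fine filter $F$ over $\Pk\lambda$ generated by at most $(\lambda+\mu)^{<\kappa}$ sets.
\end{prop}

\begin{proof}
For $x\in\Pk\mu$ and $y\in\Pk\lambda$, let
\[
B_{x,y}=\{z\in\Pk\lambda\mid y\subseteq z\text{ and }\exists\beta\in[\sup x,\mu)\ \forall\alpha\in x\ (g_\alpha(z)=c(\alpha,\beta))\}.
\]
These sets are nonempty by Lemma~\ref{lem:independent}, and they shrink as $x$ and $y$ grow. Since $\kappa$ is regular, they generate a $\kappa$-complete fine filter $F$.

Suppose that $P=\Nm(\kappa,\lambda,F)$ is semiproper. As $c$ is evasive, there are a countable $M\prec\Ht$ satisfying~\eqref{eq:evasive}, with $P,\langle g_\alpha\mid\alpha<\mu\rangle\in M$, and a condition $q$ forcing $M[\dot G]\cap\omega_1=M\cap\omega_1$. Let $n$ be the length of $\tr(q)$, and pick
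\[
z\in\Suc_q(\tr(q))\cap B_{M\cap\mu,\emptyset}.
\]
For each $\alpha\in M\cap\mu$, there is a name in $M$ for the countable ordinal $g_\alpha(\dot z_n)$, so $q$ forces this ordinal to lie in $M$. Some extension of $q$ forces $\dot z_n=z$, and hence $g_\alpha(z)\in M$. By the definition of $B_{M\cap\mu,\emptyset}$, there is therefore $\beta\in[\sup(M\cap\mu),\mu)$ with $c(\alpha,\beta)=g_\alpha(z)\in M$ for all $\alpha\in M\cap\mu$. This contradicts~\eqref{eq:evasive}.
\end{proof}

\section{A coloring associated with a $C$-sequence}\label{sec:walks}

Write $E=E^\mu_{\omega_1}$. The first lemma lets us build a countable set one ordinal at a time, with stationarily many choices at each step and a bound on its countable ordinals fixed in advance.

\begin{lem}\label{lem:tree}
Let $f:[\Ht]^{<\omega}\to\Ht$, and let $\cl(X)$ be the closure of $X$ under $f$. There are $\xi<\omega_1$ and $\mathcal G\subseteq[E]^{<\omega}$ such that $\emptyset\in\mathcal G$ and, for every $s\in\mathcal G$,
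\begin{enumerate}
\item $\cl(s)\cap\omega_1\subseteq\xi$, and
\item $\{\alpha\in E\mid s\cup\{\alpha\}\in\mathcal G\}$ is stationary in $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\xi<\omega_1$, let $\mathcal G_\xi$ be the set of all finite $s\subseteq E$ such that every club in $\mu$ includes an infinite $b\subseteq E$ with $\cl(s\cup b)\cap\omega_1\subseteq\xi$.

Suppose that for every $\xi<\omega_1$ some club witnesses $\emptyset\notin\mathcal G_\xi$. The intersection of these $\aleph_1$ clubs includes a countably infinite $b\subseteq E$. But $\cl(b)$ is countable, so $\cl(b)\cap\omega_1\subseteq\xi$ for some $\xi$, a contradiction. Hence we can fix $\xi$ with $\emptyset\in\mathcal G_\xi$. Put $\mathcal G=\mathcal G_\xi$. Then (1) is clear.

For (2), let $s\in\mathcal G$ and let $K$ be a club. If $\alpha\in E$ and $s\cup\{\alpha\}\notin\mathcal G$, let $K_\alpha$ be a club witnessing this. For all other $\alpha<\mu$, let $K_\alpha=\mu$. Since $s\in\mathcal G$, there is an infinite
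\[
b\subseteq E\cap K\cap\triangle_{\alpha<\mu}K_\alpha
\]
with $\cl(s\cup b)\cap\omega_1\subseteq\xi$. Let $\alpha=\min b$. Then $b\setminus\{\alpha\}$ is an infinite subset of $E\cap K_\alpha$, so $K_\alpha$ does not witness $s\cup\{\alpha\}\notin\mathcal G$. Thus $s\cup\{\alpha\}\in\mathcal G$, and $\alpha\in K$.
\end{proof}

Now fix a $C$-sequence $\overline C$ on $\mu$, and an increasing cofinal map $e_\alpha:\omega_1\to\alpha$ for each $\alpha\in E$. For $\alpha\in E$ and $\alpha<\beta<\mu$, let $\ell(\alpha,\beta)$ be the least $i<\omega_1$ with $C_\beta\cap\alpha\subseteq e_\alpha(i)$, or $0$ if there is none. By recursion on $\beta$, define
\[
c(\alpha,\beta)=\max\{\ell(\alpha,\beta),\ c(\alpha,\min(C_\beta\setminus\alpha))\},
\]
where $c(\alpha,\beta)=0$ if $\beta\leq\alpha$ or $\alpha\notin E$.

\begin{prop}\label{prop:coloring}
If $\overline C$ is non-trivial and $\mathcal D_\delta$ is countable for stationarily many $\delta\in E^\mu_\omega$, then $c$ is evasive.
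\end{prop}

\begin{proof}
Given $f:[\Ht]^{<\omega}\to\Ht$, we look for a countable $M$ that is closed under $f$ and satisfies~\eqref{eq:evasive}. Take $\xi$ and $\mathcal G$ from Lemma~\ref{lem:tree}. Choose $N\prec\Ht$ with $\mu,\xi,\mathcal G,\overline C,\langle e_\alpha\mid\alpha\in E\rangle\in N$ such that $\delta=N\cap\mu$ belongs to $E^\mu_\omega$ and $\mathcal D_\delta$ is countable. List $\mathcal D_\delta$ as $\langle D_n\mid n<\omega\rangle$, each member appearing infinitely often, and let $\langle\delta_n\mid n<\omega\rangle$ increase to $\delta$.

We choose ordinals $\alpha_n\in E\cap(\delta_n,\delta)$ such that each $s_n=\{\alpha_k\mid k<n\}$ is in $\mathcal G$, and
\begin{equation}\label{eq:gap}
\alpha_n\notin D_n\quad\text{and}\quad D_n\cap[e_{\alpha_n}(\xi),\alpha_n)\neq\emptyset.
\end{equation}
Suppose that $s_n\in\mathcal G$ has been chosen; note that $s_n\in N$. By Fodor's lemma in $N$, there is $\eta<\delta$ such that
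\[
T=\{\alpha\in E\mid s_n\cup\{\alpha\}\in\mathcal G\text{ and }e_\alpha(\xi)=\eta\}
\]
is stationary. Pick $\zeta\in D_n$ above $\eta$ and $\delta_n$. By Lemma~\ref{lem:nontrivial} applied in $N$ to $T\setminus(\zeta+1)$, there is $\gamma<\delta$ such that no $C_\beta$ includes $T\cap(\zeta,\gamma)$. As $D_n$ is a subset of some $C_\beta$, we can pick $\alpha_n\in T\cap(\zeta,\gamma)$ outside $D_n$. Then $s_{n+1}\in\mathcal G$, and~\eqref{eq:gap} holds because $\zeta\in D_n\cap[\eta,\alpha_n)$.

\begin{clam}
For every $\beta\in[\delta,\mu)$, there are infinitely many $n$ with $c(\alpha_n,\beta)>\xi$.
\end{clam}

\begin{proof}[Proof of Claim]
We use induction on $\beta$. If $C_\beta\cap\delta$ is unbounded in $\delta$, then it equals $D_n$ for infinitely many $n$. For these $n$, the first part of~\eqref{eq:gap} shows that the closed set $C_\beta$ is bounded below $\alpha_n$. The second part then gives $c(\alpha_n,\beta)\geq\ell(\alpha_n,\beta)>\xi$.

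If $C_\beta\cap\delta$ is bounded in $\delta$, then $\beta>\delta$. Let $\beta'=\min(C_\beta\setminus\delta)\in[\delta,\beta)$. For all large $n$ we have $\min(C_\beta\setminus\alpha_n)=\beta'$, and so $c(\alpha_n,\beta)\geq c(\alpha_n,\beta')$. The induction hypothesis for $\beta'$ applies.
\end{proof}

Let $M=\cl(\{\alpha_n\mid n<\omega\})=\bigcup_n\cl(s_n)$. Then $M\cap\omega_1\subseteq\xi$ by Lemma~\ref{lem:tree}(1), and $\sup(M\cap\mu)\geq\delta$. By the claim, $M$ satisfies~\eqref{eq:evasive}.
\end{proof}

\section{Theorems~\ref{thm:main} and~\ref{thm:refl}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\square(\mu,{<}\aleph_1)$ holds for a regular $\mu\in[\kappa,2^\lambda]$. Proposition~\ref{prop:coloring} gives an evasive coloring on $\mu$. By Proposition~\ref{prop:filter}, some $\Nm(\kappa,\lambda,F)$ is not semiproper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refl}]
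Suppose that $S\subseteq E^\mu_\omega$ is stationary and does not reflect. As in~\cite[Section 6]{Ts2}, choose a $C$-sequence with $C_\beta\cap S=\emptyset$ for all limit $\beta$. It is non-trivial, since each $C_\beta$ contains at most one point of $S$, while every club has a proper initial segment containing two. No $\delta\in S$ is a limit point of a $C_\beta$ with $\beta>\delta$, so $\mathcal D_\delta=\{C_\delta\}$ for all $\delta\in S$. Propositions~\ref{prop:coloring} and~\ref{prop:filter} now give a filter $F$, generated by at most $\mu^{<\kappa}$ sets, for which $\Nm(\kappa,\lambda,F)$ is not semiproper.
\end{proof}

\section{Observations}\label{sec:obs}

The proofs above are complete for the definition of square used in~\cite{Ts2}. We close with two standard reductions, which show that Theorem~\ref{thm:main} also holds under the other readings of its conclusion.

\begin{rema}\label{rema:thread}
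The principle $\square(\mu,{<}\aleph_1)$ is often stated as follows (see~\cite{HLH}). For each limit $\beta<\mu$ there is a nonempty countable family $\mathcal C_\beta$ of clubs in $\beta$, such that $D\cap\delta\in\mathcal C_\delta$ whenever $D\in\mathcal C_\beta$ and $\delta\in\Lim(D)$. Moreover there is no \emph{thread}, that is, no club $D\subseteq\mu$ with $D\cap\delta\in\mathcal C_\delta$ for all $\delta\in\Lim(D)$.

This implies the version in Section~\ref{sec:pre}. Choose $C_\beta\in\mathcal C_\beta$ for each limit $\beta$, so that $\mathcal D_\delta\subseteq\mathcal C_\delta$. Suppose that a club $K$ witnesses the triviality of $\overline C$. The sets $D\in\mathcal C_\delta$ with $\delta\in\Lim(K)$ and $K\cap\delta\subseteq D$, ordered by end-extension, form a tree of height $\mu$ with countable levels. By Kurepa's theorem~\cite[Section 7]{Kanamori}, a tree of regular height $\geq\aleph_2$ with countable levels has a cofinal branch. The union of such a branch is a thread, a contradiction.
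\end{rema}

\begin{rema}\label{rema:singular}
The hypothesis of Theorem~\ref{thm:main} refutes $\square(2^\lambda,{<}\aleph_1)$ also when $2^\lambda$ is singular. In that case $\nu=\mathrm{cf}(2^\lambda)$ lies in $(\lambda,2^\lambda)$, so it suffices to turn a $\square(2^\lambda,{<}\aleph_1)$-sequence $\overline C$ into a $\square(\nu,{<}\aleph_1)$-sequence.

Fix an increasing, continuous and cofinal $\pi:\nu\to2^\lambda$. For limit $\beta<\nu$, let $C'_\beta=\pi^{-1}[C_{\pi(\beta)}]$ if this set is unbounded in $\beta$. Otherwise $\mathrm{cf}(\beta)=\omega$, and we let $C'_\beta$ be a cofinal set of successor ordinals of order type $\omega$. Let $C'_{\beta+1}=\{\beta\}$. If $\delta\in\Lim(C'_\beta)$, then $C'_\beta\cap\delta$ is the preimage under $\pi$ of a member of $\mathcal D_{\pi(\delta)}$, so only countably many such sets occur for each $\delta$. If a club $K$ witnessed the triviality of $\langle C'_\beta\mid\beta<\nu\rangle$, then $\pi[\Lim(K)]$ would witness that of $\overline C$.
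\end{rema}

\end{document}
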